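# Symmetric and Asymmetric Separation of Variables for the Extended Clebsch and Manakov Models of Arbitrary Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $3N$-dimensional extensions of the Clebsch and Manakov models. For every $N\ge2$ and every $0\le k\le N$ we construct a separation of variables in which $k$ canonical pairs lie on a curve of genus $N+1$ and the other $N-k$ pairs lie on a curve of genus $2N-1$. The case $k=0$ is symmetric and non-Stäckel, and for $N=3$ it is Skrypnyk's separation on a curve of genus five. The same coordinates serve an $N$-dimensional linear family of compatible Poisson brackets. We classify the algebraic vector fields $Z$ of these models, proving a conjecture of Skrypnyk. There are exactly $3^N-(-1)^N$ of them, and each produces separated variables. In the symmetric case we also reconstruct the dynamical variables rationally from the points on the separation curve.

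*2020 Mathematics Subject Classification:* 37J35; 37J37; 37J39; 14H70

## 1 Introduction

### 1.1 Generalities

A separation of variables (SoV) for an integrable system with $N$ degrees of freedom is a set of canonical coordinates in which each conjugate pair is tied to the integrals of motion by one equation,
$$\Phi_i(q_i,p_i,I_1,\dots,I_N,C_1,C_2,\dots)=0,\qquad i\in\{1,\dots,N\}.$$
Such coordinates reduce the equations of motion to Abel-type quadratures. They are usually sought by Sklyanin's recipe [15] or by the bi-Hamiltonian method [3]. Neither approach is automatic for the anisotropic tops related to $\mathfrak{so}(4)$. Their spectral curve has genus greater than $N$ and depends nonlinearly on the integrals.

The Clebsch and Manakov tops form the case $N=2$ of a series of multi-Hamiltonian systems of dimension $3N$. The integrals of the $N$-th system are the coefficients of two polynomials $Q(u)$ and $R(u)$, of degrees $N$ and $N-2$. With $P(u)=(u+j_1)(u+j_2)(u+j_3)$, they define two curves:
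$$\mathcal K:\quad P(q)p^4+Q(q)p^2+\tfrac14R(q)^2=0,\tag{1.1}$$
$$\mathcal C:\quad 4P(q)p^2+Q(q)+wR(q)=0,\qquad w^2=P(q).\tag{1.2}$$
These are the $\mathfrak{so}(4)$ and the $\mathfrak{sl}(2)$ spectral curves, which are related by the bigonal construction [14].

Separation on $\mathcal C$ alone is known for all $N$: Sklyanin and Takebe obtained it for the elliptic Gaudin model [16] (see also [17] for the Clebsch case). To our knowledge, separations that involve $\mathcal K$ have been constructed only for $N\le3$. For $N=2$, Fedorov, Magri and Skrypnyk found eight sets of variables with one pair on each curve [4, 5], and Skrypnyk found variables on $\mathcal K$ [19]. For $N=3$, Skrypnyk obtained an asymmetric SoV [18] and then a symmetric one on the genus five curve $\mathcal K$ [20]. The last two come from two solutions of a quadratic system for an "algebraic" vector field $Z$, and the canonical relations in [20] are checked by long direct calculations. The paper [20] conjectures that this system has no further three-parameter solutions, and poses the extension to higher dimensions as an open problem.

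In this paper we solve that problem and prove the conjecture. The main results are the following.

1. For all $N\ge2$ and $0\le k\le N$ there is an SoV with $k$ pairs on $\mathcal C$ and $N-k$ pairs on $\mathcal K$. It is bi-Hamiltonian, and its coordinates $q_i$ separate an $N$-dimensional family of brackets (Theorems 4.5, 5.1 and 5.3).
2. The quadratic system for $Z$ is solved completely for every $N$. It yields $3^N-(-1)^N$ algebraic vector fields, all of which separate the variables (Theorems 4.2 and 5.4).
3. The symmetric SoV is given by explicit formulae, and the original variables are recovered from it by Pfaffians and linear algebra (Section 5.5 and Theorem 5.6).

The main result of [20] is the case $N=3$, $k=0$.

The starting point is that $Z$ is a nilpotent Lax matrix, so it defines a line subbundle of Atiyah's rank two bundle on an elliptic curve [1]. We use several known ideas. A line subbundle determines a divisor on the spectral curve [2, 9]. Nilpotent cones are stratified by the degree of this subbundle [12]. Symplectic forms can be computed by residues [11]. For systems of Prym varieties such divisors contain too many points to serve as coordinates [10]. The new step is to show that the constraint $Z(R)=0$ of [4, 20] removes exactly this excess, for all $N$ and on every component of the cone.

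The paper is organized as follows. Section 2 recalls the notions of SoV that we need, and Section 3 describes the models. In Section 4 we find all vector fields $Z$. In Section 5 we construct the separated variables. Section 6 contains conclusions and open problems.

## 2 Separation of variables

### 2.1 Generalities

We work over $\mathbb C$. The word "generic" means outside a proper algebraic subset.

Consider a Poisson manifold with generic leaves of dimension $2N$ and with commuting integrals $I_1,\dots,I_N$. Local functions $q_i,p_i$ are *separated variables* if
$$\{p_i,q_j\}=\delta_{ij},\qquad \{q_i,q_j\}=\{p_i,p_j\}=0,$$
and if they satisfy equations $\Phi_i=0$ as in Section 1. The SoV is *symmetric* if all $\Phi_i$ coincide. It is of *Stäckel type* if they are linear in the integrals and Casimir functions.

Define the flows by $\partial/\partial t_a=\{\,\cdot\,,I_a\}$. The bracket of $q_j$ with the equation $\Phi_i=0$ gives
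$$\sum_a\partial_{I_a}\Phi_i\,\frac{\partial q_j}{\partial t_a}=\delta_{ij}\,\partial_{p_i}\Phi_i.$$
Where all $\partial_{p_i}\Phi_i\ne0$, the square matrices $(\partial_{I_a}\Phi_i/\partial_{p_i}\Phi_i)$ and $(\partial q_j/\partial t_a)$ are therefore mutually inverse. This gives the Abel-type equations
$$\sum_{i=1}^N\frac{\partial_{I_a}\Phi_i}{\partial_{p_i}\Phi_i}\,dq_i=dt_a.\tag{2.1}$$

### 2.2 The algebraic vector field $Z$

Let the phase space be linear. Following [18, 20], a vector field $Z$ is *algebraic* if it annihilates its own components in linear coordinates. It is an *invariance* field if $Z(q_i)=Z(p_i)=0$ for all $i$. For the models below, the method of [18, 20] asks for an algebraic field such that
$$Z(Z(Q))=0,\qquad Z(Z(R))=0,\qquad Z(R)=0.\tag{2.2}$$
It then proposes the roots of $Z(Q)$ as coordinates of separation. The method does not itself guarantee that these roots commute, or that conjugate momenta exist.

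## 3 Extensions of the Clebsch model of arbitrary order

### 3.1 The model

Fix distinct numbers $j_1,j_2,j_3$ and put $a_\alpha=u+j_\alpha$. Except in formulae containing $\epsilon_{\alpha\beta\gamma}$, the triple $(\alpha,\beta,\gamma)$ is a cyclic permutation of $(1,2,3)$.

Let $E$ be the elliptic curve $w^2=P(u)=a_1a_2a_3$, with point at infinity $o$ and differential $dz=du/2w$. We write $\mathcal F_n=H^0(E,\mathcal O(no))$. This space consists of the functions $g_+(u)+wg_-(u)$ with $2\deg g_+\le n$ and $2\deg g_-+3\le n$.

The functions $w_\alpha=\sqrt{a_\alpha}$, with $w_1w_2w_3=w$, live on an unramified fourfold cover $\widehat E$ of $E$. Its covering group $\Gamma$ consists of the even sign changes. Let $\mathcal A$ be the bundle on $E$ whose sections are triples of functions on $\widehat E$ that transform like $(w_1,w_2,w_3)$. It is the sum of the three nontrivial line bundles $\eta_\alpha$ of order two, so $H^0(\mathcal A)=0$. Since $\Gamma$ acts by rotations, the scalar and vector products are defined on $\mathcal A$.

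The phase space of order $N$ is the $3N$-dimensional space $\mathcal P_N=H^0(\mathcal A(No))$. Its elements are the vectors
$$L_\alpha=w_\alpha S_\alpha(u)+w_\beta w_\gamma T_\alpha(u),\qquad 2\deg S_\alpha+1\le N,\quad 2\deg T_\alpha+2\le N.\tag{3.1}$$
The integrals of motion are the $2N$ coefficients of $L\cdot L=Q(u)+wR(u)\in\mathcal F_{2N}$, where
$$Q=\sum_l Q_lu^l=\sum_\alpha\big(a_\alpha S_\alpha^2+a_\beta a_\gamma T_\alpha^2\big),\qquad R=\sum_lR_lu^l=2\sum_\alpha S_\alpha T_\alpha.\tag{3.2}$$
From now on $N\ge2$.

### 3.2 The multi-Hamiltonian structure

For $f\in\mathcal F_N$ and two points $z,\tilde z$ of $\widehat E$ put
$$\{L_\alpha(z),L_\beta(\tilde z)\}_f=\epsilon_{\alpha\beta\gamma}\big(f(\tilde z)\rho_\beta L_\gamma(z)-f(z)\rho_\alpha L_\gamma(\tilde z)\big),\tag{3.3}$$
where
$$\rho_\alpha=\rho_\alpha(z,\tilde z)=\frac{w_\alpha\tilde w_\beta\tilde w_\gamma+\tilde w_\alpha w_\beta w_\gamma}{u-\tilde u}.$$
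Families of this kind are known [8, 13]. We include a proof of the properties that we use.

**Proposition 3.1.** *Formula (3.3) defines Poisson brackets on $\mathcal P_N$, depending linearly on $f$.*

*(i) If $f$ has $N$ simple zeros $\zeta_a\ne o$, then the vectors $\mathbf s_a=-L(\zeta_a)/\partial_zf(\zeta_a)$ are linear coordinates on $\mathcal P_N$, and $\{s_{a\alpha},s_{b\beta}\}_f=\delta_{ab}\epsilon_{\alpha\beta\gamma}s_{a\gamma}$.*

*(ii) The coefficients of $Q$ and $R$ commute. The class of $L\cdot L$ in $\mathcal F_{2N}/f\mathcal F_N$ consists of Casimir functions.*

*Proof.* The function $\rho_\alpha$ is odd under $z\leftrightarrow\tilde z$. As a function of $z$ it transforms like $w_\alpha$ and is bounded at infinity. Its only poles are on the orbit $\Gamma\tilde z$, and $\rho_\alpha\sim1/(z-\tilde z)$ near $\tilde z$. These poles cancel in (3.3). The right-hand side is therefore of the form (3.1) in each variable, and it defines a skew linear bracket.

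In case (i), if all $\mathbf s_a$ vanish, then $L/f\in H^0(\mathcal A)=0$. So the $\mathbf s_a$ are coordinates. Their brackets follow by putting $\tilde z=\zeta_b$ and letting $z\to\zeta_a$. Such $f$ are dense in $\mathcal F_N$, so the Jacobi identity holds for all $f$.

Finally,
$$\{(L\cdot L)(z),L_\beta(\tilde z)\}_f=-2f(z)\sum_{\alpha,\gamma}\epsilon_{\alpha\beta\gamma}\rho_\alpha L_\alpha(z)L_\gamma(\tilde z).$$
The sum is regular at $z=\tilde z$, so it belongs to $\mathcal F_N$. It vanishes after contraction with $L_\beta(\tilde z)$. This proves (ii). ∎

When $f=f(u)$ is a polynomial, write $\nabla_f g=\big(f(v)g(u)-f(u)g(v)\big)/(u-v)$. Then (3.3) becomes
$$\begin{aligned}\{S_\alpha(u),S_\beta(v)\}_f&=\epsilon_{\alpha\beta\gamma}\nabla_f(a_\gamma S_\gamma),\\ \{S_\alpha(u),T_\beta(v)\}_f&=\epsilon_{\alpha\beta\gamma}\nabla_f(a_\beta T_\gamma),\\ \{T_\alpha(u),T_\beta(v)\}_f&=\epsilon_{\alpha\beta\gamma}\nabla_fS_\gamma.\end{aligned}$$
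We call the systems with $f=1$ and $f=-u$ the *extended Clebsch* and *extended Manakov* models of order $N$.

**Remark 3.2.** For $N=2$ these are the Clebsch model on $\mathfrak e^*(3)$ and the Manakov model on $\mathfrak{so}^*(4)$. For $N=3$, writing $S_\alpha(u)=S_\alpha+uW_\alpha$, we obtain the two brackets and the six integrals of [20]. In case (i) of Proposition 3.1, $L/f$ is the Lax matrix of the $N$-site elliptic Gaudin model.

## 4 The algebraic vector fields $Z$

We identify a tangent vector $Z$ with an element of $\mathcal P_N$. Then $Z(L\cdot L)=2Z\cdot L$, and for an algebraic field $Z(Z(L\cdot L))=2Z\cdot Z$. So the first two equations in (2.2) say that $Z$ is *isotropic*: $Z\cdot Z=0$.

### 4.1 The isotropic vectors

Choose $c_\alpha$ with $c_\alpha^2=j_\beta-j_\gamma$, and put $c=c_1c_2c_3$. Define three vectors by their components:
$$e_0=(c_\alpha w_\alpha),\qquad e_1=(c_\alpha w_\beta w_\gamma),\qquad e_2=\big(c_\alpha w_\alpha(a_\beta+a_\gamma-a_\alpha)\big).$$
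For $n=0,1,2,3$ the sum $\sum c_\alpha^2a_\alpha^n$ equals $0$, $0$, $-c^2$, $-c^2(a_1+a_2+a_3)$, and $\sum c_\alpha^2a_\beta a_\gamma=-c^2$. Hence the only nonzero scalar products are $e_1\cdot e_1=-c^2$ and $e_0\cdot e_2=2c^2$. In particular, the $e_n$ form a frame of $\mathcal A$ on $E\setminus\{o\}$. Their vector products are
$$e_0\times e_1=ce_0,\qquad e_0\times e_2=2ce_1,\qquad e_1\times e_2=ce_2.$$

For pairs $\psi=(F,G)$ and $\chi=(\tilde F,\tilde G)$ put
$$\psi\circ\chi=F\tilde Fe_0+(F\tilde G+G\tilde F)e_1+G\tilde Ge_2,\qquad \psi^2=\psi\circ\psi,\qquad \psi\wedge\chi=F\tilde G-G\tilde F.$$
In each fibre the isotropic vectors are exactly the squares $\psi^2$. The vectors orthogonal to $\psi^2\ne0$ are exactly the products $\psi\circ\chi$.

With $\ell_n=e_n\cdot L$, the products of the $e_n$ give
$$L\times\psi^2=\psi\circ\mathcal L\psi,\qquad \psi^2\cdot L=-c\,\psi\wedge\mathcal L\psi,\qquad \mathcal L=\frac1c\begin{pmatrix}\ell_1&\ell_2\\-\ell_0&-\ell_1\end{pmatrix}.\tag{4.1}$$

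Let $\mathcal E$ be the rank two bundle whose local sections are the pairs $(F,G)$ that are regular away from $o$ and satisfy two conditions at $o$: the function $G$ has at most a simple pole, and $F+wG/u$ is regular. Then $\det\mathcal E=\mathcal O(o)$.

**Lemma 4.1.** *The product $\circ$ gives an isomorphism $\mathrm{Sym}^2\mathcal E\cong\mathcal A(o)$. Every endomorphism of $\mathcal E$ is a scalar. For a line bundle $\xi$ of degree $d$, we have $h^0(\mathcal E\otimes\xi)=0$ if $d<0$. If $d\geq0$, then $h^0(\mathcal E\otimes\xi)=2d+1$ and $h^1(\mathcal E\otimes\xi)=0$.*

*Proof.* The identity
$$w_\alpha(\psi^2)_\alpha=c_\alpha\Big(a_\alpha\big(F+wG/a_\alpha\big)^2-(j_\alpha-j_\beta)(j_\alpha-j_\gamma)G^2\Big)$$
shows that $\psi^2$ has at most a simple pole at $o$ for each local section $\psi$ of $\mathcal E$. We obtain a morphism $\mathrm{Sym}^2\mathcal E\to\mathcal A(o)$ that is invertible away from $o$. Both bundles have degree three, so it is an isomorphism.

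It follows that $\mathrm{End}\,\mathcal E\cong\mathcal O\oplus\mathcal A$, whose only sections are scalars. A line subbundle of $\mathcal E$ of positive degree would split off, because $H^1$ of a line bundle of positive degree vanishes. So there is no such subbundle. The remaining claims follow from Serre duality and the Riemann–Roch theorem. ∎

We shall need isotropic vectors of order $N$ and of order $N+1$, so we denote the order by $M$. Zeros of $Z\in\mathcal P_M$ mean its zeros as a section of $\mathcal A(Mo)$.

**Theorem 4.2.** *Let $M\ge1$. Every nonzero isotropic $Z\in\mathcal P_M$ has the form*
$$Z=\sigma\psi^2,\qquad \psi\in H^0(\mathcal E\otimes\xi),\quad \sigma\in H^0\big(\xi^{-2}((M-1)o)\big),\tag{4.2}$$
*where $\xi$ is a line bundle and $\psi$ has no zeros. The number $k$ of zeros of $Z$ satisfies $0\le k<M$, and $M-k$ is odd.*

*The isotropic cone has pure dimension $M$. It has one irreducible component for each such $k>0$. For odd $M$ it also has four components with $k=0$, which the even sign changes of $(Z_1,Z_2,Z_3)$ permute transitively.*

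*Proof.* Where $Z\neq0$, it spans the square of a unique line in the fibre of $\mathcal E$. These lines extend to a subbundle $\xi^{-1}\subset\mathcal E$. This gives (4.2), uniquely up to $(\sigma,\psi)\mapsto(\lambda^{-2}\sigma,\lambda\psi)$. The zeros of $Z$ are those of $\sigma$, so $k=M-1-2d$ with $d=\deg\xi$. By Lemma 4.1, $d\ge0$ and $h^0(\mathcal E\otimes\xi)=M-k$.

Let $\mathcal Y_{M,k}$ be the variety of all triples $(\xi,[\psi],[\sigma])$ with this $k$, where now $\psi$ may have zeros.

- For $k>0$ it is the fibre product of a $\mathbb P^{M-k-1}$-bundle and a $\mathbb P^{k-1}$-bundle over $\mathrm{Pic}^dE$.
- For $k=0$ we need $\xi^2\cong\mathcal O((M-1)o)$, so it consists of four copies of $\mathbb P^{M-1}$.

In both cases $\mathcal Y_{M,k}$ is smooth and projective of dimension $M-1$. By Lemma 4.1, the sections $\psi$ that vanish at a given point have codimension two if $d>0$, and there are no nonzero ones if $d=0$. So the triples in which $\psi$ has no zeros are dense. The projectivized cone is the disjoint union of the injective images of these open sets, which gives its components.

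The summand $\eta_\alpha\subset\mathrm{End}\,\mathcal E$ defines an isomorphism $\mathcal E\otimes\eta_\alpha\cong\mathcal E$. Conjugation by it changes the signs of $Z_\beta$ and $Z_\gamma$, and it replaces $\xi$ by $\xi\otimes\eta_\alpha$. This proves the last claim. ∎

**Corollary 4.3.** *(i) For $N=3$ the equations $Z\cdot Z=0$ have exactly two three-parameter families of solutions up to sign changes, namely $k=0$ and $k=2$. This is the conjecture of [20, Remark 4.2].*

*(ii) For every $N$ the $2N$ coefficients of $Q$ and $R$ are algebraically independent.*

*Proof.* Part (i) is the case $M=3$. For (ii), the map $L\mapsto L\cdot L$ has a fibre of dimension $N$, so its image has dimension at least $3N-N$. ∎

### 4.2 The constraint equations

Fix $k\in\{0,\dots,N\}$, and let $M$ be the element of $\{N,N+1\}$ for which $M-k$ is odd. For $L\in\mathcal P_N$ and $Z\in\mathcal P_M$ write
$$Z\cdot L=B(u)+wU(u),\qquad \deg B\le N,\quad \deg U\le M-2.\tag{4.3}$$
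We call $Z$ an *adapted vector of type $k$* for $L$ if it is isotropic, has exactly $k$ zeros, satisfies
$$U(u)\equiv0,\tag{4.4}$$
and, in the case $M=N+1$, does not vanish at $o$. For $M=N$ we have $Z(Q)=2B$ and $Z(R)=2U$, so (4.4) is the last equation in (2.2).

**Lemma 4.4.** *Let $M\le N+1$, and let $Z\in\mathcal P_M$ be a nonzero isotropic vector with zero divisor $D$. Then $L\mapsto Z\cdot L$ maps $\mathcal P_N$ onto $H^0(\mathcal O((N+M)o-D))$.*

*Proof.* Write $Z$ as in (4.2). The bundle map $\mathcal A(No)\to\mathcal O((N+M)o-D)$ is surjective. Its kernel consists of the products $\psi\circ\chi$, so it is isomorphic to $\mathcal E\otimes\xi^{-1}((N-1)o)$. This bundle has degree $2N-M+\deg D>0$, and its $H^1$ vanishes by Lemma 4.1. ∎

**Theorem 4.5.** *Fix a finite set $\Lambda\subset\mathbb C$ containing the roots of $P$. A generic $L\in\mathcal P_N$ has exactly*
$$2^{M-k+1}\binom Nk\tag{4.5}$$
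*adapted vectors of type $k$, up to scale. Locally they depend holomorphically on $L$.*

*For each of them, $B$ has $N$ simple roots $q_1,\dots,q_N$, none in $\Lambda$. With a suitable numbering, $Z$ has a simple zero at one of the two points of $E$ over each of $q_1,\dots,q_k$, and no other zeros.*

*Proof.* We solve the $M-1$ equations (4.4) on $\mathcal Y=\mathcal Y_{M,k}$.

*Step 1: degenerate solutions.* Take a point of $\mathcal Y$, and let $D$ be the zero divisor of $Z=\sigma\psi^2$. If $M=N+1$, assume for now that $o\notin D$. Write $D=u^*\Delta+D_0$, where $\Delta\ge0$ is a divisor of degree $r$ on the projective $u$-line and $D_0\ge0$ contains no complete fibre of $u$.

A polynomial $B$ lies in the space of Lemma 4.4 exactly when, as a binary form of degree $N$, it vanishes on $\Delta+u_*D_0$. This divisor has degree $\deg D-r$. Hence the linear map $L\mapsto U$ has rank
$$(N+M-\deg D)-(N+1-\deg D+r)=M-1-r.$$

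If $r>0$, then $Z=g(u)Z'$ with $Z'\in\mathcal P_{M-2r}$ isotropic, and (4.4) depends only on $Z'$. By Theorem 4.2, $[Z']$ varies in a set of dimension $M-2r-1$, which is less than the rank. So a generic $L$ has no such solution.

If $r=0$, the rank is $M-1$. So a generic $L$ has no solution with $r=0$ on any given subvariety of $\mathcal Y$ of dimension less than $M-1$.

Let $\mathcal Y^\circ$ be the open set on which $\psi$ has no zeros and the $k$ zeros of $\sigma$ have distinct finite $u$-coordinates outside $\Lambda$. It is dense, because every effective divisor of degree $k$ is the divisor of some $\sigma$. For generic $L$, all the solutions under consideration therefore lie in $\mathcal Y^\circ$.

*Step 2: simplicity.* The pairs $(L,[Z])$ that satisfy (4.4) form a vector bundle $\mathcal X$ over $\mathcal Y^\circ$. It is cut out transversally and has dimension $3N$. By Lemma 4.4, on each fibre $B$ is an arbitrary polynomial of degree at most $N$ that vanishes on $u(D)$.

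Hence $B$ has $N$ simple roots outside $\Lambda$, except on a subset of $\mathcal X$ of dimension less than $3N$. A generic $L$ avoids the image of this subset. By generic smoothness, the projection $\mathcal X\to\mathcal P_N$ is a local isomorphism at all points over a generic $L$. Thus the solutions are isolated and simple, and they depend holomorphically on $L$.

*Step 3: the number of solutions.* Let $M=N+1$. The coefficient of $u^{N-1}$ in $U$ is the value at $o$ of the section $\sigma\,(\psi^2\cdot L)$. We replace the corresponding equation by $(\psi^2\cdot L)(o)=0$. This changes nothing where $Z(o)\ne0$.

Suppose that a solution of the new system has $Z(o)=0$. Then $Z\in\mathcal P_N$, and $Z\cdot L$ vanishes at $o$ to order at least two as a section of $\mathcal O((2N+1)o)$. So $U=0$ and $\deg B<N$. Steps 1 and 2, applied with $M=N$, exclude this for generic $L$.

For both values of $M$ we now have $M-1$ equations on $\mathcal Y$ whose solutions are simple and are exactly the adapted vectors. Their number is an intersection number [7].

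For $k=0$ there are $M-1$ quadrics in each of four copies of $\mathbb P^{M-1}$. Bézout's theorem gives $4\cdot2^{M-1}$ solutions, which is (4.5).

For $k>0$, take the Poincaré bundle on $E\times\mathrm{Pic}^dE$ that is trivial along $o$. Its first Chern class has square $-2$. By the Grothendieck–Riemann–Roch theorem, the bundles of sections $\psi$ and $\sigma$ over $\mathrm{Pic}^dE$ have degrees $-2$ and $-4$. Let $h_1$, $h_2$ be their hyperplane classes, and put $n=M-k$. Then
$$h_1^nh_2^{k-1}=2,\qquad h_1^{n-1}h_2^k=4,$$
and the other monomials of degree $M-1$ vanish. Each coefficient of $U$ has class $2h_1+h_2$, and the replaced equation has class $2h_1$. The number of solutions is therefore
$$(2h_1)^{M-N}(2h_1+h_2)^{N-1}=2^{n+1}\binom{N-1}{k-1}+2^{n+1}\binom{N-1}{k}=2^{n+1}\binom Nk.\qquad∎$$

For $N=2$ and $k=1$, formula (4.5) gives the eight solutions of [4].

## 5 Separated variables

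### 5.1 The coordinates and momenta of separation

Fix a local branch $Z$ of adapted vectors of type $k$. The separating polynomial is $B(u)$, and its roots $q_i$ are the coordinates.

Let $\Sigma_i$ be the set of points of $E$ over $q_i$ at which $Z\ne0$. It has one point for $i\le k$ and two points for $i>k$. At such a point $Z\cdot Z=Z\cdot L=0$, so $Z\times(L\times Z)=0$. Hence
$$L\times Z=\nu Z,\qquad \nu^2=-L\cdot L,\tag{5.1}$$
for some number $\nu=\nu(z)$. The second equality follows by expanding $L\times(L\times Z)$.

For $0\ne f\in\mathcal F_N$, include the $u$-coordinates of the zeros of $f$ in $\Lambda$, and define
$$p_i^f=\sum_{z\in\Sigma_i}\frac{\nu(z)}{2w(z)f(z)}.\tag{5.2}$$
We write $p_i$ for $p_i^f$ with $f=1$.

**Theorem 5.1.** *For every $N\ge2$, every $0\le k\le N$ and every nonzero $f\in\mathcal F_N$,*
$$\{q_i,q_j\}_f=0,\qquad \{p_i^f,p_j^f\}_f=0,\qquad \{p_i^f,q_j\}_f=\delta_{ij}.\tag{5.3}$$
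*In particular, for every polynomial $f=f(u)$ in $\mathcal F_N$ we have $\{p_i,p_j\}_f=0$ and $\{p_i,q_j\}_f=f(q_i)\delta_{ij}$. Thus the variables $q_i,p_i$ are bi-Hamiltonian for the Clebsch and Manakov brackets.*

The proof uses a one-form on pairs of ordinary vectors $L,Z\in\mathbb C^3$ with $Z\ne0$ and $Z\cdot Z=0$. Since $Z\cdot dZ=0$, we have $Z\times dZ=\kappa Z$ for a holomorphic one-form $\kappa$. Put
$$\Theta(L,Z)=-\frac{Z\cdot(L\times dL)+(L\cdot L)\,\kappa}{b},\qquad b=Z\cdot L.$$
We normalize symplectic forms so that $dp\wedge dq$ corresponds to $\{p,q\}=1$.

**Lemma 5.2.** *(i) The form $\Theta$ is invariant under rotations and under multiplication of $Z$ by any nonvanishing function. For constant $\lambda$ we have $\Theta(\lambda L,Z)=\lambda\Theta(L,Z)$.*

*(ii) At points where $b=0$ we have $b\,\Theta=\nu\,db$, with $\nu$ defined by (5.1).*

*(iii) On the set $L\cdot L=\mathrm{const}\ne0$, $b\neq0$, the form $-d\Theta$ is the pull-back of the symplectic form of the bracket $\{L_\alpha,L_\beta\}=\epsilon_{\alpha\beta\gamma}L_\gamma$.*

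*Proof.* Part (i) holds because $Z\mapsto\lambda Z$ gives $\kappa\mapsto\lambda\kappa$, even for nonconstant $\lambda$.

Let $b=0$. Then $Z\cdot(L\times dL)=-\nu\,Z\cdot dL$. Expanding $L\times(Z\times dZ)$ gives $\kappa\nu=L\cdot dZ$, so $(L\cdot L)\kappa=-\nu\,L\cdot dZ$. The sum of these two terms is $-\nu\,db$, which proves (ii).

For (iii), consider the rotation fields $v_{\mathbf n}=(\mathbf n\times L,\mathbf n\times Z)$, $\mathbf n\in\mathbb C^3$. They span the tangent spaces of the three-dimensional manifold of pairs $(L,[Z])$. Indeed, if $v_{\mathbf n}$ vanishes there and $\mathbf n\neq0$, then $\mathbf n\parallel L$ and $L\times Z\parallel Z$, which forces $b=0$.

We have $\kappa(v_{\mathbf n})=-\mathbf n\cdot Z$, and hence $\Theta(v_{\mathbf n})=\mathbf n\cdot L$. Since $[v_{\mathbf n},v_{\mathbf n'}]=-v_{\mathbf n\times\mathbf n'}$, it follows that
$$-d\Theta(v_{\mathbf n},v_{\mathbf n'})=L\cdot(\mathbf n\times\mathbf n')=\{\mathbf n\cdot L,\mathbf n'\cdot L\}.\qquad∎$$

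*Proof of Theorem 5.1.* Fix a generic point of $\mathcal P_N$. At this point the brackets in (5.3) depend continuously on $f$, as long as $f$ has no zero in the sets $\Sigma_i$. We may therefore assume that $f$ has $N$ simple zeros $\zeta_a\ne o$, at which neither $B$ nor $L\cdot L$ vanishes. By Proposition 3.1, the symplectic leaf is then a product of spheres $\mathbf s_a\cdot\mathbf s_a=\mathrm{const}\ne0$. Let $\omega$ be its symplectic form.

Let $\delta$ be a tangent vector to the leaf. The value of $\Theta(L(z),Z(z))$ on $\delta$ is a meromorphic function $\theta(z)$ on $\widehat E$. It descends to $E$ by rotation invariance. We apply the residue theorem to $\theta\,dz/f$.

Near a zero $z_0$ of $Z$, divide $Z$ by $z-z_0$. By Lemma 5.2(i) this does not change $\theta$, although $z_0$ moves with $L$. The new $b$ does not vanish at $z_0$, so $\theta$ is regular there.

Near $o$, multiply $Z$ by $t^M$, and multiply $L$ and $f$ by $t^N$, where $t$ is a fixed local parameter. This does not change $\theta/f$. The rescaled $Z$ and $f$ are regular and nonzero at $o$, and the rescaled $b$ vanishes there to order $M-N$.

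At a simple zero $z_*$ of $b$ we have $\delta b=-\partial_zb\;\delta z_*$. By Lemma 5.2(ii), the residue of $\theta\,dz/f$ at $z_*$ is $-(\nu/f)\,\delta z_*$. For $M=N+1$ the zero at $o$ does not move, so its residue vanishes. At a point of $\Sigma_i$ we have $\delta z_*=\delta q_i/2w$. By (5.2), these residues add up to $-\sum_ip_i^f\,\delta q_i$.

The remaining poles are the points $\zeta_a$. By Lemma 5.2(i), the residue at $\zeta_a$ is the value on $\delta$ of $-\Theta(\mathbf s_a,Z(\zeta_a))$. The residue theorem thus gives the following identity of one-forms on the leaf:
$$\sum_{i=1}^Np_i^f\,dq_i=-\sum_{a=1}^N\Theta\big(\mathbf s_a,Z(\zeta_a)\big).$$
Differentiating and using Lemma 5.2(iii), we obtain $\sum_idp_i^f\wedge dq_i=\omega$. Since $\omega$ is nondegenerate, the $2N$ functions $q_i,p_i^f$ are Darboux coordinates. This proves (5.3).

For polynomial $f$ we have $p_i=f(q_i)p_i^f$, which gives the last assertion. ∎

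### 5.2 The equations of separation

**Theorem 5.3.** *The pairs $(q_i,p_i)$ lie on the curve $\mathcal C$ for $i\le k$, and on the curve $\mathcal K$ for $i>k$. The pairs $(q_i,p_i^f)$ satisfy the same equations with $Q,R$ replaced by the rational functions $Q_f(u),R_f(u)$ defined by $Q_f+wR_f=L\cdot L/f^2$.*

*For generic values of the integrals, $\mathcal C$ has genus $N+1$ and $\mathcal K$ has genus $2N-1$.*

*Proof.* We treat $f=1$. For general $f$, replace $\nu$ by $\nu/f$ throughout.

For $i\le k$ we have $\nu=2wp_i$, and (5.1) becomes (1.2). For $i>k$, let $\nu_\pm$ be the values of $\nu$ at $(q_i,\pm w)$. Then $\nu_\pm^2=-(Q\pm wR)$ and $\nu_+-\nu_-=2wp_i$. Consequently,
$$(\nu_++\nu_-)\,p_i=-R,\qquad (\nu_++\nu_-)^2+4Pp_i^2=-4Q.\tag{5.4}$$
Multiplying the second equality by $p_i^2$ and using the first gives (1.1).

By Corollary 4.3(ii), we may take $Q$ and $R$ to be generic polynomials. The curve $\mathcal C$ is then a double cover of $E$ branched at the $2N$ zeros of $Q+wR$, so its genus is $N+1$.

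On $\mathcal K$ the function $h=2Pp^2+Q$ satisfies $h^2=Q^2-PR^2$, which defines a curve of genus $N-1$. The curve $\mathcal K$ is its double cover
$$p^2=\frac{h-Q}{2P}=-\frac{R^2}{2(h+Q)}.$$
This function has a simple pole at one point over each root of $P$, and its finite zeros are double. At the two points at infinity it grows like $u^{N-3}$ and $u^{N-4}$. So there are four branch points, and the genus is $2N-1$. ∎

### 5.3 The vector field $Z$ in the separated coordinates

**Theorem 5.4.** *Near a generic point of $\mathcal P_N$ there are exactly $3^N-(-1)^N$ nonzero algebraic vector fields satisfying (2.2), up to a scalar factor. They are the adapted vectors of the types $k$ with $N-k$ odd. Each of them is an invariance field of the corresponding SoV, and $Z(Q)$ is its separating polynomial.*

*Proof.* An algebraic field satisfying (2.2) is isotropic and satisfies (4.4). By Theorem 4.2, it is an adapted vector of some type $k$ with $M=N$. Summing (4.5) over the $k$ with $N-k$ odd gives $(1+2)^N-(1-2)^N$.

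Conversely, take such a branch, and normalize it so that $B$ is monic. For every $\tau$,
$$Z\cdot(L+\tau Z)=Z\cdot L,\qquad (L+\tau Z)\times Z=L\times Z.$$
So the same normalized vector is adapted for $L+\tau Z$. The solutions of (4.4) are simple, so for small $\tau$ this vector is the value of our branch at $L+\tau Z$. Thus $Z$, $B$ and all the numbers $\nu(z)$ are constant along the line. It follows that $Z$ is algebraic, satisfies (2.2), and annihilates all $q_i$ and $p_i^f$. Finally, $Z(Q)=2B$. ∎

### 5.4 The Abel-type equations

For the Clebsch bracket $f=1$, the $N$ Hamiltonians are the coefficients $Q_l$ with $2l\le N$ and $R_l$ with $2l+3\le N$. The other coefficients are Casimir functions. Denote the corresponding times by $t_l$ and $t'_l$.

The derivative $\partial_{p_i}\Phi_i$ does not vanish identically. Otherwise $(q_i,p_i)$ would be one of finitely many points of its curve. Both $q_i$ and $p_i$ would then be functions of the integrals and would commute, contrary to (5.3).

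On $\mathcal K$ we have $\partial_p\Phi=(4Pp^4-R^2)/2p$. Writing $(q_i,w^{(i)})$ for the point of $\Sigma_i$ when $i\le k$, we obtain from (2.1)
$$\sum_{i\le k}\frac{q_i^l\,dq_i}{8P(q_i)p_i}+\sum_{i>k}\frac{2q_i^lp_i^3\,dq_i}{4P(q_i)p_i^4-R(q_i)^2}=dt_l,\tag{5.5}$$
$$\sum_{i\le k}\frac{w^{(i)}q_i^l\,dq_i}{8P(q_i)p_i}+\sum_{i>k}\frac{q_i^lR(q_i)p_i\,dq_i}{4P(q_i)p_i^4-R(q_i)^2}=dt'_l.\tag{5.6}$$

### 5.5 The symmetric case in explicit form

Let $k=0$, so that $M=2m+1$ is the odd number among $N$ and $N+1$. By Theorem 4.2, up to sign changes we may take $\xi=\mathcal O(mo)$ and $\sigma=1$. The space $\mathcal V=H^0(\mathcal E(mo))$ consists of the pairs
$$\psi=(F,G)=\big(x_1-wx_3-u^2x_4,\;\;x_2+ux_3+wx_4\big),\tag{5.7}$$
where the $x_i$ are polynomials in $u$ with
$$2\deg x_1\le m,\qquad 2\deg x_2\le m-1,\qquad 2\deg x_3\le m-1,\qquad 2\deg x_4\le m-2.$$
Indeed, these pairs satisfy the conditions at $o$, and they span a space of dimension $M$.

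The functions $\ell_n$ are
$$\ell_0=\sum_\alpha c_\alpha(a_\alpha S_\alpha+wT_\alpha),\qquad \ell_1=\sum_\alpha c_\alpha(wS_\alpha+a_\beta a_\gamma T_\alpha),$$
$$\ell_2=\sum_\alpha c_\alpha(a_\beta+a_\gamma-a_\alpha)(a_\alpha S_\alpha+wT_\alpha).$$
The construction now has three steps.

1. Expand $F^2\ell_0+2FG\ell_1+G^2\ell_2=B(u)+wU(u)$ and solve $U\equiv0$. These are $M-1$ quadrics in $\mathbb P^{M-1}$, and they have $2^{M-1}$ common points.
2. Take the roots $q_1,\dots,q_N$ of $B$.
3. By (4.1), the momenta are
$$p_i=\frac{\nu(q_i,w)-\nu(q_i,-w)}{2w},\qquad \nu=\frac{F\ell_1+G\ell_2}{cF}=-\frac{F\ell_0+G\ell_1}{cG},\qquad w^2=P(q_i).$$

All $N$ pairs lie on the single curve (1.1).

**Remark 5.5.** For $N=3$ take $\psi=(-x-w,\;u-y)$. Then $(\psi^2)_\alpha=w_\alpha(A_\alpha+uD_\alpha)+w_\beta w_\gamma B_\alpha$, where
$$\begin{aligned}A_\alpha&=c_\alpha\big(x^2+(j_\beta+j_\gamma-j_\alpha)y^2+2j_\beta j_\gamma y+j_1j_2j_3\big),\\ B_\alpha&=2c_\alpha x(y+j_\alpha),\\ D_\alpha&=c_\alpha\big(y^2+2j_\alpha y+j_\alpha(j_\beta+j_\gamma)-j_\beta j_\gamma\big).\end{aligned}$$
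This is the vector field of [20, Proposition 4.1]. The two quadrics are the constraints of that paper, and $2B(u)$ is its separating polynomial. Equations (1.1), (5.5) and (5.6) become its separation curve and its quadratures.

### 5.6 The reconstruction formulae

We keep the setting of Section 5.5 and normalize $B=\prod_i(u-q_i)$. Let $\Sigma$ be the divisor of $B$ as a section of $\mathcal O((N+M)o)$. It consists of the points $(q_i,\pm w)$ and, for even $N$, the point $o$.

By (4.1), $\mathcal L$ is a section of $(\mathrm{End}\,\mathcal E)(No)$, and $\mathcal L\psi=\nu\psi$ on $\Sigma$. The eigenvalues are determined by the separated variables. Indeed, (5.4) gives
$$\nu(q_i,\pm w)=\pm wp_i-\frac{R(q_i)}{2p_i}.\tag{5.8}$$
For even $N=2m$, the eigenvalue of $u^{-m}\mathcal L$ on $\psi$ at $o$ is a square root $\nu_\infty$ of the Casimir function $-Q_N$.

For $\chi,\chi'\in\mathcal V$ write $\chi\wedge\chi'=g_++wg_-\in\mathcal F_M$. Define a skew form on $\mathcal V$ by
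$$\Omega(\chi,\chi')=\sum_{i=1}^N\frac{2p_i^2\,g_+(q_i)-R(q_i)\,g_-(q_i)}{2p_i\,B'(q_i)}-\nu_\infty g_\infty.$$
Here $g_\infty$ is the coefficient of $u^{m-1}$ in $g_-$, and the last term is omitted for odd $N$.

**Theorem 5.6.** *For generic $L$, the kernel of $\Omega$ is spanned by $\psi$. Thus, in any basis of $\mathcal V$, the coordinates of $\psi$ are proportional to the signed principal Pfaffians of order $M-1$ of the matrix of $\Omega$.*

*The vector $L$ is the only solution of the linear equations $\mathcal L\psi=\nu\psi$ on $\Sigma$ that has the given value of $Q_N$. Consequently, all dynamical variables are rational functions of the $q_i$, the $p_i$, the integrals and, for even $N$, the constant $\nu_\infty$.*

*Proof.* By (5.8), $\Omega(\chi,\chi')$ is the sum over $\Sigma$ of the residues of $\nu\,(\chi\wedge\chi')\,dz/B$. At $o$ we read $\nu$ as $\nu_\infty u^m$. For $\chi=\psi$ these are all the residues of $(\mathcal L\psi\wedge\chi')\,dz/B$. Hence $\Omega(\psi,\cdot)=0$.

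Conversely, let $\Omega(\chi,\cdot)=0$. Put $\mathcal W=\mathcal E(mo)$, so that $\mathcal W(-Mo)\cong\mathcal W^*$, and consider the exact sequence
$$0\to\mathcal W(-Mo)\xrightarrow{\;B\;}\mathcal W(No)\to\mathcal W(No)|_\Sigma\to0.$$
By Serre duality, the image of $\nu\chi|_\Sigma$ in $H^1(\mathcal W^*)=\mathcal V^*$ is $\pm\Omega(\chi,\cdot)=0$. So there is a section $\varphi$ of $\mathcal W(No)$ that equals $\nu\chi$ on $\Sigma$.

The rule $\psi\mapsto\chi$, $\mathcal L\psi\mapsto\varphi$ defines an endomorphism of $\mathcal W$ outside $\Sigma$. Near a point of $\Sigma$ with local parameter $t$, the sections $\psi$ and $(\mathcal L\psi-\nu\psi)/t$ form a frame, because $\psi\wedge\mathcal L\psi$ has a simple zero. Their images $\chi$ and $(\varphi-\nu\chi)/t$ are regular. The endomorphism is therefore holomorphic. By Lemma 4.1 it is a scalar, so $\chi$ is proportional to $\psi$.

Now let $L'$ be the difference of two solutions of the linear equations. Then $\mathcal L'\psi/B$ is a section of $\mathcal W(-Mo)$, and this bundle has no nonzero sections. So $L'\times\psi^2=0$, that is, $L'=\tau\psi^2$ with $\tau\in H^0(\mathcal O((N-M)o))$.

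For even $N$ this forces $\tau=0$. For odd $N$, $\tau$ is a constant, and adding $\tau\psi^2$ to $L$ changes $Q$ by $2\tau\,\psi^2\cdot L$. This polynomial has degree exactly $N$ when $\tau\neq0$, so the value of $Q_N$ fixes $\tau$ by a linear equation.

Finally, the equations at the two points $(q_i,\pm w)$ are equivalent to their even and odd parts in $w$. By (5.8), these parts have coefficients rational in the stated quantities. ∎

Skew matrices built from $\wedge$ and their Pfaffians are a standard tool for rank two bundles on elliptic curves; compare [6].

## 6 Conclusion and discussion

We have separated the variables for the extended Clebsch and Manakov models of every order $N$. This solves the second open problem of [20]. The symmetric non-Stäckel SoV lives on the curve $\mathcal K$ of genus $2N-1$. It is one end of a chain of $N+1$ types of separation, whose other end is of the Sklyanin–Takebe type. Every algebraic vector field satisfying (2.2) belongs to this chain, and its type is the number of its zeros on the elliptic curve.

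As in [4, 20], the separated variables are complex algebraic functions, defined at generic points of the phase space. We have not treated the inversion of (5.5)–(5.6) in theta-functions, which is the first open problem of [20]. Two further problems suggest themselves:

1. To quantize the symmetric SoV, with a fourth-order differential equation in place of (1.1).
2. To extend the construction to the quadratic brackets of the classical XYZ chain.
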